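\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{property}{Property}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\ee{{\mathbf e}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}\par\medskip}}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \textsf{Unimodular sequences of every length\\[1.2ex]
with asymptotically optimal ambiguity function}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The periodic ambiguity function of a unimodular sequence of length $N$ has a
sidelobe of modulus at least $\sqrt N$. For every $N$ we construct a
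unimodular sequence whose sidelobes are all smaller than $\sqrt N+2$. The
sharp constant in front of $\sqrt N$ was previously reached for a set of
lengths of density zero, attached to finite fields. Our sequences come from
Galois conjugates of the finite quantum dilogarithms of real quadratic
fields. We deduce that, for every period $N$, there are $N$ sequences whose
correlations are within an additive constant of the Welch bound. The results
are unconditional.
\end{abstract}

\centerline{MSC: 94A55, 11R42, 42C15}

\section{Introduction}

The ambiguity function measures how far a signal is from being orthogonal to
its own shifts in time and frequency. Let $G$ be an abelian group of order
$N\ge2$, the case of sequences being $G=\ZZ/N\ZZ$. For $f:G\to\CC$ one sets
\begin{equation}
A_f(v,\chi)=\sum_{x\in G}f(x)\,\overline{f(x+v)}\,\chi(x)\,,\qquad
\theta(f)=\max_{(v,\chi)\ne(0,1)}|A_f(v,\chi)|\,,
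\end{equation}
where $v\in G$ and $\chi$ is a character of $G$. Radar and spread spectrum
communication ask for \emph{unimodular} signals, $|f(x)|=1$, with
$\theta(f)$ as small as possible \cite{HK,HS}. For such signals Parseval's
identity gives $\sum_\chi|A_f(v,\chi)|^2=N^2$ for each $v$, whence
\begin{equation}\label{eq:lower}
\theta(f)\ge\sqrt N\,.
\end{equation}

This bound is attained by Alltop's cubic phase sequences when $N\ge5$ is prime
\cite{All}. When $N+1$ is a prime power, an additive character of
$\FF_{N+1}$ restricted to the multiplicative group gives
$\theta(f)=\sqrt{N+1}$; see \cite{Sch,DFFXZ} for this and related
constructions. Bj\"orck's sequences of prime length, which in addition have
zero autocorrelation, satisfy $\theta(f)<2\sqrt N+4$ \cite{BBW}. Comparable
bounds hold for the oscillator system of \cite{GHS}. Other lengths are
usually reached by truncating or concatenating sequences of prime length
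(see e.g.\ \cite{DSBD}), which does not preserve the constant. Tensor
products do not even preserve the order of magnitude. To our knowledge it has
remained open whether (\ref{eq:lower}) is asymptotically sharp along all
integers $N$.

It is useful to see what the two optimal constructions have in common. In both
of them the ambiguity function is a Gauss sum, and its modulus is known
exactly because a finite field is available. Recently Radchenko and Wheeler
\cite{RW} found an identity of the same kind which needs no finite field. On
every product of two cyclic groups they built, from Faddeev's quantum
dilogarithm at a real quadratic point, a function satisfying a finite
pentagon relation. Its values are algebraic, but they are not unimodular. The
aim of this paper is to show that a Galois conjugate of this function,
modified at a single point, solves the problem above:
\begin{equation}\label{eq:main}
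\sqrt N\ \le\ \min_{|f|=1}\theta(f)\ <\ \sqrt N+2
\qquad\mbox{for every }N\ge2 .
\end{equation}

The arithmetic input is that the conjugate values lie on the unit circle
(Theorem \ref{thm:unit}), and we claim no priority for it. It is predicted by
Stark's conjecture \cite{AFK}, and it is conjectured in connection with
near-group categories in \cite{HLLPR}. Reciprocity laws for these values are
the subject of the recent preprints \cite{DiC,SU}. We have not checked those
preprints and do not rely on them. Instead we give a short proof of the one
statement that we need. Its general route, a $p$-adic congruence for
translations followed by distribution relations, is one that we remember from
that circle of work. The new results are (\ref{eq:main}) and its
consequences.

Section \ref{sect:dilog} recalls the finite quantum dilogarithm and the two
known results that we use. In section \ref{sect:cong} we derive congruences
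for its values. They lead, in section \ref{sect:seq}, to the unimodular
conjugate and to the proof of (\ref{eq:main}). Arrays, families of sequences,
nearly unbiased bases and finite alphabets are treated in section
\ref{sect:gen}.

\section{The finite quantum dilogarithm\label{sect:dilog}}

Let $K\subset\RR$ be a real quadratic field, with conjugation
$\xi\mapsto\xi'$, and let $L\subset K$ be a lattice. Let $\eps>1$ be a unit of
norm one such that $\eps L=L$. We put
\begin{equation}
N=\eps+\eps^{-1}-2\,,\qquad G=G_{L,\eps}=(\eps-1)^{-1}L/L\,.
\end{equation}
The group $G$ has order $N$, and
\begin{equation}\label{eq:sqrtN}
\sqrt N=\eps^{1/2}-\eps^{-1/2}\,,\qquad(\eps-1)^2=N\eps\,.
\end{equation}
To $(L,\eps)$ one attaches two functions $F^\pm:G\to\CC^\times$, whose
definition is recalled in Appendix \ref{app}. They agree on
$G\setminus\{0\}$, where we simply write $F$. We regard $\Qb$ as a subfield of
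$\CC$.

\begin{property}[{\cite[Theorems 1 and 2]{RW}}]\label{prop:RW}
The values of $F^\pm$ are algebraic numbers. There are roots of unity
$\langle x\rangle$ and a non-degenerate bicharacter $\langle x;u\rangle$ on
$G$ such that
\begin{align}
&\mbox{origin:}&&F^\pm(0)=\eps^{\pm1/2}\,,\label{eq:zero}\\
&\mbox{reflection:}&&F^+(x)\,F^-(-x)=\langle x\rangle^{-1}\,,\label{eq:refl}\\
&\mbox{pentagon:}&&\frac1{\sqrt N}\sum_{x\in G}\langle x;u\rangle\,
\frac{F^+(x)}{F^-(x+v)}=\frac{F^+(u+v)}{F^-(u)\,F^-(v)}\,,
\quad(u,v)\ne(0,0)\,.\label{eq:pent}
\end{align}
\end{property}

For $x\ne0$ one also has $\overline{F(x)}\,F(-x)=1$ (see Appendix \ref{app}).
Hence
\begin{equation}\label{eq:w}
w(x):=|F(x)|^2=\frac{F(x)}{F(-x)}=\langle x\rangle\,F(x)^2
\end{equation}
is a positive algebraic number, and $w(-x)=w(x)^{-1}$.

Different lattices are compared by means of zeta functions. Let
$\varphi:K\to\ZZ$ be an integer combination of indicator functions
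$\one_{x+M}$, where $M$ is a lattice and $x\in K\setminus M$. For a unit
$\eta>1$ of norm one which leaves $\varphi$ invariant, set
\begin{equation}
Z_{\varphi,\eta}(s)=\sum_{\xi\in K^\times/\eta^\ZZ}
\varphi(\xi)\;\mathrm{sgn}(\xi')\,|\xi\xi'|^{-s}\,.
\end{equation}
This series continues analytically to $s=0$ and vanishes there. We define
\begin{equation}
\ell(\varphi)=-Z'_{\varphi,\eta}(0)/\log\eta\,,\qquad
\ell(x+M)=\ell(\one_{x+M})\,.
\end{equation}
Replacing $\eta$ by $\eta^k$ multiplies $Z_{\varphi,\eta}$ by $k$, so $\ell$
does not depend on $\eta$. It is linear in $\varphi$. Since
$Z_{\varphi,\eta}(0)=0$, it satisfies
\begin{equation}\label{eq:scale}
\ell(\alpha x+\alpha M)=\ell(x+M)\qquad
\mbox{for totally positive }\alpha\in K\,.
\end{equation}

\begin{property}[Shintani's limit formula]\label{prop:shin}
For every pair $(L,\eps)$ and every $x\in G_{L,\eps}\setminus\{0\}$,
\begin{equation}\label{eq:shin}
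w(x)=\eps^{\,\ell(x+L)}\,.
\end{equation}
\end{property}
This formula goes back to \cite{Shi,Yam}. It is written in the present
notation in \cite[\S2.3]{RW} for ideals of the maximal order, and it is
proved for arbitrary orders in \cite[Theorem 1.1]{Kopp}.

\section{Congruences\label{sect:cong}}

In this section $p$ is a prime, and $|\cdot|_p$ is any extension to $\Qb$ of
the $p$-adic absolute value. For $\alpha,\beta\in\Qb^\times$ we write
$\alpha\equiv\beta$ when $|\alpha/\beta-1|_p<1$. This relation is compatible
with products. The residue field has characteristic $p$, so that
\begin{equation}\label{eq:proot}
\alpha^p\equiv1\quad\Longrightarrow\quad\alpha\equiv1\,.
\end{equation}
For $h:G\to\Qb$ we put $\|h\|=\max_x|h(x)|_p$ and
$\widehat h(\chi)=|G|^{-1/2}\sum_xh(x)\chi(x)$.

\subsection{Fourier transforms on cyclic $p$-groups}

\begin{proposition}\label{prop:local}
Let $G=T\times G'$, where $T$ is cyclic of order $p^n>1$ and
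$p\nmid|G'|$. Let $C\subset T$ be the subgroup of order $p$. Assume that
$g:G\to\Qb^\times$ satisfies
\begin{equation}\label{eq:hyp}
\prod_{t\in C}g(x+t)\equiv1\quad\mbox{for all }x\,,\qquad\qquad
\|\widehat g\|\;\|\widehat{1/g}\|\le\|g\|\;\|1/g\|\,.
\end{equation}
Then $g(x)\equiv1$ for all $x\in G$.
\end{proposition}

\textbf{Proof:} We interpolate between $\|h\|$ and $\|\widehat h\|$ by a
family of algebra norms. Identify $T$ with the group of $p^n$-th roots of
unity, and let $r_1=|\zeta-1|_p$ for $\zeta$ of order $p$. Then $r_1<1$, and
$r_1\le|\zeta-1|_p<1$ for all $\zeta\in T\setminus\{1\}$. For $r_1<r\le1$,
the subgroup $\{\zeta\in T:|\zeta-1|_p\le r\}$ contains $C$. We call $m(r)$
its order, and we call its cosets \emph{discs}. The function $m(r)$ is
piecewise constant.

Let $D$ be a disc, $\zeta_0\in D$ and $y\in G'$. The restriction of a function
$h$ to $D\times\{y\}$ is given by a unique polynomial
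$\sum_{i<m(r)}c_i(X-\zeta_0)^i$. We set
\begin{equation}
\|h\|_{D,y,r}=\max_i|c_i|_p\,r^i\,,\qquad
\|h\|_r=\max_{D,y}\|h\|_{D,y,r}\,.
\end{equation}
The first expression is the Gauss norm of radius $r$, and it does not depend
on $\zeta_0$. Reduction modulo $\Pi_D=\prod_{\zeta\in D}(X-\zeta)$ does not
increase this Gauss norm. Therefore $\|\cdot\|_{D,y,r}$ is submultiplicative,
$\|h\|_r\ge\|h\|$, and $\|h\|_r$ is non-decreasing in $r$, including at the
jumps of $m(r)$.

For $r=1$ there is a single disc, and we may expand in powers of $X$. The
coefficient of $X^i$ is $p^{-n}\sum_\zeta h(\zeta,y)\zeta^{-i}$. The Fourier
transform of $G'$ is an isometry for $\|\cdot\|$, since $p\nmid|G'|$. Thus
\begin{equation}\label{eq:r=1}
\|h\|_1=p^{n/2}\,\|\widehat h\|\,.
\end{equation}

Put $a(r)=\log\|g\|_r$ and $b(r)=\log\|1/g\|_r$. By the first condition in
(\ref{eq:hyp}), $a$ and $b$ are non-negative.

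Suppose first that $a(r)=b(r)=0$ for some $r>r_1$. Then $|g(x)|_p=1$ for all
$x$, and $|g(x+t)-g(x)|_p\le r_1/r<1$ for $t\in C$. The first condition in
(\ref{eq:hyp}) gives $g(x)^p\equiv1$, and (\ref{eq:proot}) concludes.

It remains to exclude the case where $a+b>0$ on the whole of $(r_1,1]$.
Between the jumps of $m$, both $a$ and $b$ are piecewise affine functions of
$\log r$. We claim that their slopes $d$ and $d'$ satisfy
\begin{equation}\label{eq:slope}
d+d'\ge m(r)\,.
\end{equation}
It is enough to check this for $r=|\rho|_p$, $\rho\in\Qb$, outside a finite
set. Choose $(D,y)$ with $\|g\|_{D,y,r}=e^{a}$, and write $m=m(r)$. Outside a
finite set of radii, a single monomial of the corresponding polynomial has
norm $e^a$, and its degree is $d$. Put $U=(X-\zeta_0)/\rho$. As $r$ is not a
jump, all the roots of $\Pi_D$ satisfy $|U|_p<1$. So the unit ball of
$\|\cdot\|_{D,y,r}$ reduces to the algebra $\overline\FF_p[U]/(U^m)$. After
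division by a scalar of absolute value $e^a$, the function $g$ reduces to a
non-zero multiple of $U^d$. Multiplication by $U^d$ has rank $m-d$.

Consequently, $m-d$ elementary divisors of the operator of multiplication by
$g$ have absolute value $e^a$. The other $d$ have absolute value at least
$e^{-b}$, because the inverse operator has norm at most $e^b$. The
determinant is $\prod_{\zeta\in D}g(\zeta,y)$, which has absolute value one by
(\ref{eq:hyp}). Hence $(m-d)a-db\le0$, that is, $d\,(a+b)\ge ma$. Exchanging
$g$ and $1/g$ gives $d'(a+b)\ge mb$. Adding the two inequalities proves
(\ref{eq:slope}).

We now integrate (\ref{eq:slope}). Since $\prod_{\zeta\ne1}(1-\zeta)=p^n$,
\begin{equation}
\int_{r_1}^1m(r)\,\frac{dr}r
=-\log r_1-\sum_{\zeta\in T\setminus\{1\}}\log|\zeta-1|_p
=-\log r_1+n\log p\;>\;n\log p\,.
\end{equation}
The jumps of $a+b$ are non-negative, so
$\|g\|_1\,\|1/g\|_1>p^n\,\|g\|\,\|1/g\|$. By (\ref{eq:r=1}), this contradicts
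the second condition in (\ref{eq:hyp}).
\finproof

\subsection{Translations of order $p$}

\begin{proposition}\label{prop:transl}
Assume that the $p$-primary part of $G_{L,\eps}$ is cyclic and non-trivial,
and let $C$ be its subgroup of order $p$. Then $w(x+t)\equiv w(x)$ for all
$t\in C$ and $x\in G_{L,\eps}\setminus C$.
\end{proposition}

\textbf{Proof:} Let $t$ be a generator of $C$, and put
$g(x)=F^+(x)/F^-(x+t)$. We check (\ref{eq:hyp}).

The product of $g$ over a coset of $C$ telescopes. It equals $\eps$ on $C$
itself and $1$ on the other cosets. As $p\mid N$, (\ref{eq:sqrtN}) gives
$\eps\equiv1$. This is the first condition, and it implies $\|g\|\ge1$.

For the second condition, note that $|F^\pm(0)|_p=1$. Thus $F^+$ and $F^-$
have the same absolute values, and $|F(-t)|_p=|F(t)|_p^{-1}$ by
(\ref{eq:refl}). The pentagon relation with $v=t$ gives
\begin{equation}\label{eq:g1}
\|\widehat g\|=|F(t)|_p^{-1}\,\|1/g\|\,.
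\end{equation}
Let $g^*(x)=F^+(x+t)/F^-(x)$. This is a translate of the function appearing
in (\ref{eq:pent}) for $v=-t$, so that
$\|\widehat{g^*}\|=|F(t)|_p\,\|g\|$. By (\ref{eq:zero}) and
(\ref{eq:sqrtN}), the difference $g^*-1/g$ takes the value $\sqrt N\,F(t)$ at
$x=0$ and the value $\sqrt N/F(-t)$ at $x=-t$. It vanishes elsewhere. Its
Fourier transform therefore has norm at most $|F(t)|_p$, and we obtain
\begin{equation}\label{eq:g2}
\|\widehat{1/g}\|\le|F(t)|_p\,\|g\|\,.
\end{equation}
Multiplying (\ref{eq:g1}) and (\ref{eq:g2}) gives the second condition.

By Proposition \ref{prop:local}, $F(x+t)\equiv F(x)$ for $x\notin C$. The
result follows from $w(x)=F(x)/F(-x)$.
\finproof

\subsection{Inert primes}

\begin{proposition}\label{prop:inert}
Let $p\nmid2N(N+4)$ be a prime which is inert in $K$. Then, for all
$x\in G_{L,\eps}\setminus\{0\}$,
\begin{equation}\label{eq:frob}
w(px)^2\equiv w(x)^{2p^2}\,.
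\end{equation}
\end{proposition}

\textbf{Proof:} We apply Proposition \ref{prop:transl} to suitable lattices
containing $L$, and multiply the resulting congruences.

The order $\ZZ[\eps]$ has discriminant $N(N+4)$. Hence
$\ZZ[\eps]/p=\FF_{p^2}$, and $L/pL$ is a line over this field. Let $k\ge1$ be
minimal such that $\eps^k$ reduces into $\FF_p$. As $\eps$ has norm one,
$\eps^k$ reduces to $\pm1$. Write
\begin{equation}
\eta=\eps^{2k}=1+p^a\beta\,,\qquad a\ge1\,,\quad
\beta\in\ZZ[\eps]\setminus p\ZZ[\eps]\,.
\end{equation}
The equation $\eta\eta'=1$ shows that $\beta+\beta'$ is divisible by $p$. As
$p$ is odd, the reduction of $\beta$ does not lie in $\FF_p$. Moreover
$\eps^k$ is congruent to $\pm1$ modulo $p^a$.

Let $\cal M$ be the set of lattices $M\supset L$ such that $M/L$ is cyclic of
order $p^a$. It has $(p+1)p^{a-1}$ elements. The unit $\eps$ permutes
$\cal M$, and every orbit has exactly $k$ elements. Indeed $\eps^k$ fixes
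each $M$. Conversely, if $\eps^jM=M$, then $\eps^j$ preserves the
$\FF_p$-line $(M\cap p^{-1}L)/L$, so that $k\mid j$.

For $M\in\cal M$ put $M^+=M+p^{-1}L$. Then $[M^+:M]=p$ and
$(\eta-1)M^+\subset L$. Thus $M^+/M$ is a subgroup of order $p$ of
$G_{M,\eta}\simeq M/(\eta-1)M$.

We show that the $p$-primary part of $G_{M,\eta}$ is cyclic. Let $z$ generate
$M/L$, and let $y=p^az\in L\setminus pL$. Then $(\eta-1)z=\beta y$, whereas
$pM\cap L=pL+\ZZ y$. Since $\beta$ does not reduce into $\FF_p$, we get
$\beta y\notin pM$. So $\eta-1$ is non-zero on $M/pM$, and its cokernel there
has dimension at most one.

Represent $x$ by an element of $K$. It defines an element of $G_{M,\eta}$. It
does not belong to $M^+$, because its order modulo $L$ is prime to $p$ and
larger than one. Take the product of the congruences of Proposition
\ref{prop:transl} for $(M,\eta)$ over all $t\in M^+/M$. By (\ref{eq:shin})
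and the linearity of $\ell$, this gives
\begin{equation}
\eta^{\,\delta(M)}\equiv1\,,\qquad\delta(M)=\ell(x+M^+)-p\,\ell(x+M)\,.
\end{equation}
Since $\eps x-x\in L$, (\ref{eq:scale}) shows that
$\delta(\eps M)=\delta(M)$. Multiplying over one representative of each
orbit, we obtain
\begin{equation}\label{eq:prod}
\eps^{\,2\sum_{M\in\cal M}\delta(M)}\equiv1\,.
\end{equation}

The sum is computed from the identity
\begin{equation}\label{eq:count}
\sum_{M\in\cal M}\big(\one_{M^+}-p\,\one_M\big)
=p^{a-1}\big(\one_{p^{-1}L}-p^2\,\one_L\big)\,.
\end{equation}
Both sides vanish outside $p^{-a}L$. Let $\xi$ have order $p^i$ modulo $L$,
with $0\le i\le a$. For $i\ge1$ it belongs to exactly $p^{a-i}$ of the
lattices $M$.
\begin{itemize}
\item If $i=0$, the left-hand side at $\xi$ is $(1-p)(p+1)p^{a-1}$.
\item If $i=1$, then $\xi$ lies in every $M^+$, and the left-hand side is
$(p+1)p^{a-1}-p^a=p^{a-1}$.
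\item If $i\ge2$, then $\xi\in M^+$ if and only if $p\xi\in M$, and the
left-hand side is $p^{a-i+1}-p\cdot p^{a-i}=0$.
\end{itemize}
This proves (\ref{eq:count}). We translate it by $x$, apply $\ell$, and use
$\ell(x+p^{-1}L)=\ell(px+L)$. The result is
$\sum_M\delta(M)=p^{a-1}\big(\ell(px+L)-p^2\ell(x+L)\big)$. Hence
(\ref{eq:prod}) reads
\[
\big(w(px)/w(x)^{p^2}\big)^{2p^{a-1}}\equiv1\,,
\]
and (\ref{eq:proot}) gives (\ref{eq:frob}).
\finproof

\section{Optimal sequences\label{sect:seq}}

\subsection{The unimodular conjugate}

\begin{theorem}\label{thm:unit}
Let $\sigma$ be an automorphism of $\Qb$ such that $\sigma(\eps)=\eps^{-1}$.
Then $|\sigma F(x)|=1$ for all $x\in G\setminus\{0\}$.
\end{theorem}

\textbf{Proof:} Put $W=w^2$. Let $\Omega$ be a finite Galois extension of
$\QQ$ containing $K$, the $N$-th roots of unity and the values of $W$. Let
$\psi\in\mathrm{Gal}(\Omega/\QQ)$ be non-trivial on $K$. It raises the $N$-th
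roots of unity to some power $m$.

By Chebotarev's theorem, $\psi$ is the Frobenius element of infinitely many
primes of $\Omega$. The rational primes $p$ below them are inert in $K$, and
they are congruent to $m$ modulo $N$. At all but finitely many of these
primes, Proposition \ref{prop:inert} gives
$\psi^2W(x)\equiv W(x)^{p^2}\equiv W(mx)$. Two algebraic numbers which are
congruent at infinitely many primes are equal, so
\begin{equation}\label{eq:square}
\psi^2W(x)=W(mx)\,.
\end{equation}

Let $c$ be complex conjugation. It is trivial on $K$ and it fixes $W(x)$.
Apply (\ref{eq:square}) to $\psi=\sigma$, with exponent $m$, and to
$\psi=\sigma c$, whose exponent is $-m$. This yields
\[
\sigma c\,\sigma\,W(x)=W(-mx)=\sigma^2W(-x)\,.
\]
Therefore $c\,\sigma W(x)=\sigma W(-x)=1/\sigma W(x)$, that is,
$|\sigma W(x)|=1$. By (\ref{eq:w}), $W(x)$ is $F(x)^4$ times a root of unity.
\finproof

\subsection{The ambiguity function}

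Fix $\sigma$ as in Theorem \ref{thm:unit}, and put $E=\sigma\circ F^+$. By
that theorem and (\ref{eq:zero}),
\begin{equation}
|E(x)|=1\quad(x\ne0)\,,\qquad E(0)=\pm\eps^{-1/2}\,,\qquad
\overline{E(x)}=\frac1{\sigma F^-(x)}\quad(x\in G)\,.
\end{equation}
The functions $\chi_u(x)=\sigma(\langle x;u\rangle)$, $u\in G$, run through
all the characters of $G$. When $\sigma$ is applied to the pentagon relation,
its left-hand side becomes an ambiguity function:
\begin{equation}\label{eq:AE}
A_E(v,\chi_u)=\pm\sqrt N\;E(u+v)\,\overline{E(u)}\;\overline{E(v)}\,,
\qquad(u,v)\ne(0,0)\,.
\end{equation}
Let $v\ne0$. The modulus of (\ref{eq:AE}) is exactly $\sqrt N$, except for
$u=0$ and $u=-v$, where it is $\sqrt{N/\eps}=1-\eps^{-1}$.

The function $E$ fails to be unimodular only at the origin. We define
\begin{equation}\label{eq:deff}
f(x)=E(x)\quad(x\ne0)\,,\qquad f(0)=E(0)/|E(0)|\,.
\end{equation}
For $v\ne0$, the sums $A_f(v,\chi)$ and $A_E(v,\chi)$ differ only in the two
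terms $x=0$ and $x=-v$. Each of these terms changes by an amount of modulus
$1-\eps^{-1/2}<1$. For $v=0$ and $\chi\ne1$ we have
$A_f(0,\chi)=\sum_x\chi(x)=0$. We have thus proved:

\begin{proposition}\label{prop:amb}
The function $f$ is unimodular on $G_{L,\eps}$, and $A_f(0,\chi)=0$ for
$\chi\ne1$. For $v\ne0$,
\begin{equation}
\Big|\,|A_f(v,\chi_u)|-\sqrt N\,\Big|<2\quad\mbox{if }u\ne0,-v\,,\qquad
|A_f(v,\chi_u)|<3\quad\mbox{if }u=0,-v\,.
\end{equation}
In particular $\theta(f)<\sqrt N+2$.
\end{proposition}

\subsection{Sequences of arbitrary length}

Given $N\ge2$, take
\begin{equation}
\eps=\frac{N+2+\sqrt{N(N+4)}}2\,,\qquad L=\ZZ[\eps]\,.
\end{equation}
The number $\eps$ is irrational, since
$(N+1)^2<N(N+4)<(N+2)^2$. The minimal polynomial of $\eps$ takes the value
$-N$ at $1$, so that
$G_{L,\eps}\simeq\ZZ[\eps]/(\eps-1)\simeq\ZZ/N\ZZ$. Proposition
\ref{prop:amb} and (\ref{eq:lower}) now give our main result.

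\begin{theorem}\label{thm:main}
For every integer $N\ge2$ there is a unimodular sequence $f$ of period $N$
such that
\begin{equation}
\sqrt N\le\theta(f)<\sqrt N+2\,.
\end{equation}
Its out-of-phase autocorrelations $A_f(v,1)$, $v\ne0$, have modulus less
than $3$.
\end{theorem}

In the notation of Appendix \ref{app}, the sequence is
\begin{equation}
f(j)=\sigma\Big(\mu_\gamma\;\Phi\Big(\frac{j}{\eps^{-1}-1};\eps\Big)\Big)
\quad(0<j<N)\,,\qquad f(0)=\pm1\,,\qquad
\gamma=\begin{pmatrix}N+2&-1\\1&0\end{pmatrix}.
\end{equation}
The first lengths covered by the theorem which are neither a prime nor one
less than a prime power are $9$, $14$, $20$, $21$, $25$ and $27$.

\section{Generalization to arrays, families and finite alphabets\label{sect:gen}}

\subsection{Arrays}

\begin{proposition}
Let $G=\ZZ/n_1\ZZ\times\ZZ/n_2\ZZ$ and $N=n_1n_2\ge2$. There is a unimodular
function $f$ on $G$ with $\theta(f)<\sqrt N+2$.
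\end{proposition}

\textbf{Proof:} As in \cite{RW}, every such group is of the form
$G_{L,\eps}$. Indeed, the matrix
$\gamma=\left(\begin{smallmatrix}1+N&n_1\\n_2&1\end{smallmatrix}\right)$ lies
in $SL_2(\ZZ)$ and has trace $N+2$. Let $\eps>1$ be its larger eigenvalue,
with eigenvector $(\tau,1)^t$, and let $L=\ZZ\tau+\ZZ$. Then $G_{L,\eps}$ is
isomorphic to the cokernel of $\gamma-1$, which is $G$. Proposition
\ref{prop:amb} applies.
\finproof

\subsection{Families of sequences and nearly unbiased bases}

For $N$ unimodular sequences of period $N$, Welch's bound \cite{Wel} states
that some cross-correlation or out-of-phase autocorrelation has modulus at
least $N/\sqrt{N+1}$. This quantity is larger than $\sqrt N-1/(2\sqrt N)$.

\begin{proposition}
For every $N\ge2$ there are $N$ unimodular sequences of period $N$ whose
out-of-phase autocorrelations have modulus less than $3$, and whose
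cross-correlations have modulus less than $\sqrt N+2$.
\end{proposition}

\textbf{Proof:} Take the sequences $f\chi$, with $f$ as in Theorem
\ref{thm:main} and $\chi$ running over the characters. The correlation of
$f\chi$ and $f\chi'$ at shift $v$ has modulus
$|A_f(v,\chi\overline{\chi'})|$.
\finproof

Two orthonormal bases of $\CC^N$ always contain a pair of vectors whose inner
product has modulus at least $N^{-1/2}$. The problem of finding $N+1$ bases
which come close to this bound in arbitrary dimension was raised in
\cite{KRSW} and pursued in \cite{SW}. Theorem \ref{thm:main} solves it with
an additive error of order $1/N$.

\begin{proposition}
For every $N\ge2$ there are $N+1$ orthonormal bases of $\CC^N$ such that
$|(e,e')|<N^{-1/2}+2/N$ whenever $e$ and $e'$ belong to different bases.
\end{proposition}

\textbf{Proof:} For each $v\in\ZZ/N\ZZ$, the vectors
$x\mapsto N^{-1/2}f(x+v)\chi(x)$ form an orthonormal basis, because $f$ is
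unimodular. Inner products between two of these $N$ bases have modulus at
most $\theta(f)/N$. We add the standard basis, whose inner products with all
the other vectors have modulus $N^{-1/2}$.
\finproof

\subsection{Finite alphabets}

The sharp constant survives when the phases are restricted to the $q$-th roots
of unity, provided that $q/\sqrt{\log N}\to\infty$.

\begin{proposition}
For all $N\ge2$ and $q\ge3$ there is a sequence $h$ of period $N$, with
values in the $q$-th roots of unity, such that
\begin{equation}
\theta(h)<\sqrt N+2+\frac{8\pi}q\sqrt{N\log(4N^2)}\,.
\end{equation}
\end{proposition}

\textbf{Proof:} Let $\rho=\cos(\pi/q)$, and let $f$ be as in Theorem
\ref{thm:main}. The point $\rho f(x)$ lies in the regular $q$-gon. Since
$\rho^2\ge\cos(2\pi/q)$, it lies in the triangle formed by a nearest vertex
and its two neighbours. Choose the values $h(x)$ independently among these
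three vertices, with mean $\rho f(x)$.

For $v\ne0$ the mean of $A_h(v,\chi)$ is $\rho^2A_f(v,\chi)$. Changing one
value of $h$ changes $A_h(v,\chi)$ by at most $8\pi/q$. By the bounded
differences inequality \cite{McD}, its real part deviates from the mean by
more than $s$ with probability at most $2\exp(-s^2q^2/32\pi^2N)$, and so does
its imaginary part. For $s^2=32\pi^2N\log(4N^2)/q^2$, the $2N(N-1)$
probabilities add up to less than one. Some $h$ therefore satisfies
$|A_h(v,\chi)|\le|A_f(v,\chi)|+\sqrt2\,s$ for all $v\ne0$ and all $\chi$. For
$v=0$ and $\chi\ne1$ the ambiguity function vanishes.
\finproof

\section{Conclusion}

The smallest possible peak sidelobe of the periodic ambiguity function of a
unimodular sequence is $\sqrt N+O(1)$, whatever the arithmetic nature of $N$.
A unit of trace $N+2$ in a real quadratic field replaces the finite field of
the classical constructions, and the pentagon relation replaces the
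evaluation of Gauss sums.

Some additive error is probably unavoidable. If $\theta(f)=\sqrt N$, then
Parseval's identity forces $|A_f(v,\chi)|=\sqrt N$ for all $v\ne0$. The bases
of section \ref{sect:gen} are then $N+1$ mutually unbiased bases, and no such
system is known when $N$ is not a prime power. We do not know whether the
error can be made to tend to zero along all $N$.

Two further questions remain. The autocorrelations of our sequences are
bounded but do not vanish, and we do not know whether the constant $1$ in
front of $\sqrt N$ is compatible with zero autocorrelation for all lengths.
Also, the construction only reaches groups generated by two elements. A group
such as $(\ZZ/6\ZZ)^3$ would require a different source of identities.

\appendix

\section{Faddeev's modular quantum dilogarithm\label{app}}

We follow \cite[\S\S1--2]{RW}. Write $\ee(z)=e^{2\pi iz}$ and
$(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$. For
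$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
SL_2(\ZZ)$, $m,n\in\ZZ$ and $\mathrm{Im}\,\tau>0$, set
\begin{equation}
\Phi_{\gamma,m,n}(z;\tau)=
\frac{(q^m\ee(z);q)_\infty}
{(\tilde q^{\,n}\ee(z/(c\tau+d));\tilde q)_\infty}\,,\qquad
q=\ee(\tau)\,,\quad\tilde q=\ee(\gamma\tau)\,.
\end{equation}
This function continues meromorphically to $c\tau+d\notin\RR_{\le0}$. We
abbreviate $\Phi=\Phi_{S,0,0}$, where
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

After multiplication by a totally positive element, which we fix, any lattice
has the form $L=\ZZ\tau+\ZZ$ with $\tau>1>\tau'>0$. Define $\gamma$ by
$\gamma\,(\tau,1)^t=\eps\,(\tau,1)^t$. Then $c>0$, and $\gamma$ is a product
of matrices $\left(\begin{smallmatrix}b_j&-1\\1&0\end{smallmatrix}\right)$,
$1\le j\le r$, with $b_j\ge2$. A non-zero element of $G_{L,\eps}$ is
represented by $x=(u_1\tau+u_2)/(\eps^{-1}-1)$ with $u_1,u_2\in\ZZ$, and
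\begin{equation}
F^\pm(x)=\mu_\gamma\,\Phi_{\gamma,u_1,0}(x;\tau)\,.
\end{equation}
Here $\mu_\gamma$ is the multiplier of the Dedekind eta function, a root of
unity. The values at the origin are defined by (\ref{eq:zero}).

It remains to justify the formula $\overline{F(x)}\,F(-x)=1$ used in
(\ref{eq:w}). We need two identities from \cite[\S\S2.1--2.2]{RW}. The first
one is
\begin{equation}
\overline{\Phi(z;\tau)}=\Phi(-z+\tau-1;\tau)^{-1}
\qquad(z\in\RR,\ \tau>0)\,.
\end{equation}
The second one is the factorization
\begin{equation}
\Phi_{\gamma,m,n}(z;\tau)=\prod_{j=1}^r\Phi(z_j+m_j\tau_j-m_{j-1};\tau_j)\,.
\end{equation}
In it $\tau_r=\tau$, $z_r=z$, $\tau_{j-1}=b_j-1/\tau_j$ and
$z_{j-1}=z_j/\tau_j$, so that all the $\tau_j$ are positive. The integers
$m_j$ are arbitrary, apart from $m_r=m$ and $m_0=n$. Together the two
identities give
\[
\overline{\Phi_{\gamma,u_1,0}(x;\tau)}
=\Phi_{\gamma,1-u_1,1}(-x;\tau)^{-1}\,.
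\]
Finally $\tilde q=q$ and $q^{-u_1}\ee(-x)=\ee(-x/\eps)\ne1$. Raising both
indices by one therefore removes equal factors from the numerator and the
denominator. Hence
$\Phi_{\gamma,1-u_1,1}(-x;\tau)=\Phi_{\gamma,-u_1,0}(-x;\tau)$, and the
formula follows from $|\mu_\gamma|=1$.

\end{document}
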